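\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.90cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}
\title[Topological rigidity via the wave equation]{Poincar\'e inequality and topological rigidity via the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of the structure theorem of Impera and Rimoldi for weighted manifolds with a weighted Poincar\'e inequality. The proof averages a scalar wave in time and applies Bochner's formula to the average. It uses no harmonic function or form, no cohomology and no Liouville theorem. We then recover the topological rigidity of stable translators, and that of self-expanders with $\Scal\geq-(m-1)$, the latter without assuming properness.
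\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Main definitions}
A weighted manifold $M_f$ is a connected Riemannian manifold $(M,g)$ without boundary, together with the measure $d\mu=e^{-f}d\vol$, where $f\in C^\infty(M)$. We write $\|\cdot\|$ for the norm of $L^2(\mu)$. The $f$-Laplacian and the Bakry--\'Emery Ricci tensor are
\[
\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle,\qquad \Ric_f=\Ric+\Hess f,
\]
and they are related by Bochner's formula \cite{BE}
\begin{equation}\label{Bochner}
\tfrac12\Delta_f|\nabla u|^2=|\Hess\, u|^2+\langle\nabla u,\nabla\Delta_fu\rangle+\Ric_f(\nabla u,\nabla u).
\end{equation}
An \emph{end} of a complete manifold is an unbounded component of the complement of a nonempty compact set. A \emph{codimension one cycle} is a compact connected embedded hypersurface without boundary. We require neither $M$ nor the cycle to be orientable.

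Two families of examples come from the mean curvature flow. Let $x:\Sigma^m\to\R^{m+1}$ be a complete, connected, oriented immersed hypersurface, with unit normal $\nu$, shape operator $A$ and mean curvature vector $\mathbf H=H\nu$, $H=\mathrm{tr}A$. It is a \emph{translator} if $\mathbf H=\bar E_{m+1}^\perp$, where $\bar E_{m+1}$ is the last coordinate vector, and in this case we take $f=-x_{m+1}$. It is a \emph{self-expander} if $\mathbf H=x^\perp$, and then we take $f=-|x|^2/2$. A translator is \emph{$f$-stable} if $\int_\Sigma|A|^2u^2d\mu\leq\|\nabla u\|^2$ for all $u\in C_c^\infty(\Sigma)$.

\subsection{The abstract structure theorem}
It has been known since the work of Cao, Shen and Zhu \cite{CSZ} and of Li and Wang \cite{LW1,LW2} that a Poincar\'e inequality can compensate for negative Ricci curvature when one counts ends. Carron's notes \cite{Ca} explain how the same mechanism controls compactly supported cohomology. For weighted manifolds, Impera and Rimoldi obtained the following result, and our purpose is to give it a simpler proof.

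\begin{theorem}[{\cite[Theorem 1.1]{IR}}]\label{Main}
Let $M_f$ be complete, and let $\rho>0$ be a smooth function such that
\begin{equation}\label{P}
\int_M\rho u^2\,d\mu\leq\int_M|\nabla u|^2\,d\mu\qquad\text{for all }u\in C_c^\infty(M),
\end{equation}
\begin{equation}\label{E}
\int_E\rho\,d\mu=+\infty\qquad\text{for every end }E.
\end{equation}
Suppose that $\Ric_f\geq-a$, where $a$ is smooth and $a\leq\rho/\delta$ for a constant $\delta>1$. Then:
\begin{enumerate}
\item $M$ has exactly one end;
\item every codimension one cycle disconnects $M$. In particular, $M$ has genus zero if it is a surface.
\end{enumerate}
\end{theorem}

The proof in \cite{IR} embeds $H^1_c(M)$ in the space of square integrable $f$-harmonic $1$-forms, by means of the weighted Hodge decomposition of \cite{Bu}. It then shows that this space is trivial, using a positive solution of $\Delta_fv+\rho v=0$, a parabolicity criterion and a Liouville theorem. The second half can be shortened by the cut-off argument that Vieira gives in the unweighted case \cite[Lemma 2.1]{Vi}. One must still construct a harmonic object, prove that it is smooth, and control the error terms at infinity. The recent splitting theorems under spectral Ricci bounds \cite{APX,CMMR} follow other routes, through $\mu$-bubbles or through conformal changes and criticality theory.

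Here we never construct a harmonic object. Starting from a function $\varphi$ that is constant on each end, we let it evolve by the wave equation and average over the time interval $[0,T]$. By conservation of energy, the Laplacian of the average is $O(1/T)$ in $L^2(\mu)$. By finite propagation speed, the average is smooth and differs from $\varphi$ only on a compact set. Thus \eqref{Bochner} and \eqref{P} apply to it directly, with no error terms. The only existence theorem we need is the textbook one for the wave equation, which involves neither curvature nor $\rho$.

\begin{remark}
The individual ingredients are classical.
\begin{itemize}
\item[(i)] Finite propagation speed became a tool on complete manifolds through \cite{Ch} and \cite{CGT}. Formally, our average is $\sin(T\sqrt{-\Delta_f})\varphi/(T\sqrt{-\Delta_f})$, an operator of the type considered in \cite{CGT}.
\item[(ii)] Combining Bochner's formula with a Poincar\'e inequality is the idea of \cite{CSZ,LW1}. The way we use \eqref{E} is that of \cite[Proposition 2.4]{Ca} and \cite[Lemma 2.3]{IR}.
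\item[(iii)] Double covers are used to relate ends to codimension one homology in \cite{SS} and \cite[Proposition 5.2]{CP}. They allow us to work with functions alone, and they also detect one-sided cycles.
\end{itemize}
What we have not found in the literature is the use of wave averages in place of harmonic functions and forms in this problem.
\end{remark}

\subsection{Topological rigidity for translators and self-expanders}
The same argument yields the geometric results of \cite{IR}. Both classes of hypersurfaces satisfy \eqref{P} and \eqref{E}, by the following

\begin{theorem}\label{Tools}
Let $m\geq2$, and let $\Sigma^m$ be a translator or a self-expander. Then:
\begin{itemize}
\item[(a)] \eqref{P} holds with $\rho=(1+H^2)/4$ in the first case and with $\rho=m+H^2$ in the second;
\item[(b)] $\mu(E)=+\infty$ for every end $E$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{Transl}
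Conclusions (1) and (2) of Theorem \ref{Main} hold for every $f$-stable translator $\Sigma^m$, $m\geq2$, and in particular for every translator with $|A|^2\leq(1+H^2)/4$. If $m=2$, such a translator is simply connected.
\end{theorem}

\begin{theorem}\label{Exp}
Conclusions (1) and (2) of Theorem \ref{Main} hold for every self-expander $\Sigma^m$, $m\geq2$, with $\Scal\geq-(m-1)$. If $m=2$, such a self-expander is simply connected.
\end{theorem}

The Poincar\'e inequality for self-expanders is due to Cheng and Zhou \cite{CZ}. The other statements are in \cite{IR}, where self-expanders are assumed to be properly immersed in Theorem \ref{Tools}(b) and in Theorem \ref{Exp}.

\subsection{Structure of the paper}
Section \ref{S2} contains the whole proof of Theorem \ref{Main}, followed by a variant needed only for the applications. Translators are treated in Section \ref{S3} and self-expanders in Section \ref{S4}.

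\section{Proof of the abstract structure theorem}\label{S2}

We use the solvability of the wave equation in the following form.

\medskip
\noindent\textbf{(W)} \emph{If $M_f$ is complete and $F\in C_c^\infty(M)$, there is $p\in C^\infty(\R\times M)$ with $p_{tt}=\Delta_fp$, $p(0)=0$ and $p_t(0)=F$, such that $p(t)$ is supported in the closed $|t|$-neighbourhood of $\supp\, F$.}

\medskip
\noindent This is \cite[Theorem 3.2.11]{BGP} for the operator $\partial_t^2-\Delta_f$ on $(\R\times M,-dt^2+g)$, which is globally hyperbolic because $g$ is complete; see also \cite{Ch}.

\begin{lemma}\label{Wave}
Let $M_f$ be complete, and let $\varphi\in C^\infty(M)$ have compactly supported gradient. For every $T>0$ there is a function $\varphi_T$ such that
\[
\varphi_T-\varphi\in C_c^\infty(M),\qquad\|\nabla\varphi_T\|\leq\|\nabla\varphi\|,\qquad\|\Delta_f\varphi_T\|\leq\frac{\|\nabla\varphi\|}{T}.
\]
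\end{lemma}

\begin{proof}
Take $F=\Delta_f\varphi$ in (W) and put $w(t)=\varphi+\int_0^tp(s)\,ds$. Then
\[
w_{tt}=\Delta_fw,\qquad w(0)=\varphi,\qquad w_t(0)=0,
\]
and for $0\leq t\leq T$ the function $w(t)-\varphi$ is supported in a fixed compact set. The derivative of $\|w_t\|^2+\|\nabla w\|^2$ equals $2\int_Mw_t(w_{tt}-\Delta_fw)\,d\mu=0$, so
\[
\|w_t\|^2+\|\nabla w\|^2=\|\nabla\varphi\|^2 .
\]
The average $\varphi_T=\frac1T\int_0^Tw(t)\,dt$ satisfies $\Delta_f\varphi_T=\frac1T\int_0^Tw_{tt}\,dt=w_t(T)/T$. Both estimates follow.
\end{proof}

\begin{lemma}\label{Const}
Let $M_f$ be complete and satisfy \eqref{P} and $\Ric_f\geq-\rho/\delta$, with $\rho>0$ and $\delta>1$. If $\varphi\in C^\infty(M)$ has compactly supported gradient, there is a constant $c$ such that
\[
\int_M\rho\,(\varphi-c)^2\,d\mu<+\infty .
\]
\end{lemma}

\begin{proof}
If $s$ is a smooth compactly supported vector field, the function $\sqrt{|s|^2+\varepsilon^2}-\varepsilon$ lies in $C_c^\infty(M)$ and its gradient is bounded by $|\nabla s|$. Inserting it in \eqref{P} and letting $\varepsilon\to0$ gives
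\begin{equation}\label{Kato}
\int_M\rho|s|^2\,d\mu\leq\|\nabla s\|^2 .
\end{equation}
Now integrate \eqref{Bochner} for $u=\varphi_T$, where all terms have compact support, and use \eqref{Kato} with $s=\nabla\varphi_T$:
\begin{equation}\label{Key}
\frac{\|\nabla\varphi\|^2}{T^2}\geq\|\Delta_f\varphi_T\|^2=\|\Hess\,\varphi_T\|^2+\int_M\Ric_f(\nabla\varphi_T,\nabla\varphi_T)\,d\mu\geq\Big(1-\frac1\delta\Big)\int_M\rho|\nabla\varphi_T|^2\,d\mu .
\end{equation}
Hence $\nabla\varphi_T\to0$ in $L^1_{\mathrm{loc}}$ as $T\to\infty$. On the other hand, by \eqref{P},
\[
\int_M\rho\,(\varphi_T-\varphi)^2\,d\mu\leq\|\nabla\varphi_T-\nabla\varphi\|^2\leq4\|\nabla\varphi\|^2 .
\]
So, along a sequence $T\to\infty$, the functions $\varphi_T-\varphi$ converge weakly in $L^2(\rho\,d\mu)$ to some $v$. The distributional gradient of $\varphi+v$ vanishes, so $\varphi+v$ is a constant $c$. Thus $c-\varphi=v\in L^2(\rho\,d\mu)$.
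\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
(1) The manifold is noncompact, since otherwise $u=1$ would violate \eqref{P}. Suppose that $E_1$ and $E_2$ are distinct ends relative to a compact set $K$. Choose $\chi\in C_c^\infty(M)$ equal to $1$ near $K$, and let $\varphi=1-\chi$ on $E_1$ and $\varphi=0$ elsewhere. Outside a compact set, $\varphi=1$ on $E_1$ and $\varphi=0$ on $E_2$. By \eqref{E}, the constant of Lemma \ref{Const} must equal both $1$ and $0$, a contradiction.

(2) Suppose that $Z$ is a codimension one cycle and that $M\setminus Z$ is connected. Cut $M$ open along $Z$, take two copies $N_+$ and $N_-$ of the result, and glue them so that crossing $Z$ always leads from one copy to the other. This produces a connected double cover $\pi:\widetilde M\to M$, with deck transformation $\sigma$. Lift $g$, $f$ and $\rho$ to it. Completeness and the curvature bound are preserved. So is \eqref{P}: for $u\in C_c^\infty(\widetilde M)$ and $s=(u,u\circ\sigma)$, the function $|s|$ descends to $M$, and the proof of \eqref{Kato} gives $2\int_{\widetilde M}\rho u^2d\mu\leq2\int_{\widetilde M}|\nabla u|^2d\mu$.

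Choose $\chi\in C_c^\infty(M)$ equal to $1$ near $Z$, and apply Lemma \ref{Const} on $\widetilde M$ to the function $\varphi$ equal to $\pm(1-\chi)\circ\pi$ on $N_\pm$. We obtain
\[
\big((1-c)^2+(1+c)^2\big)\int_{M\setminus\supp\,\chi}\rho\,d\mu<+\infty,
\]
which contradicts \eqref{E}. Finally, a surface that is disconnected by every simple closed curve has genus zero.
\end{proof}

This completes the proof of the structure theorem. For the applications we record that the curvature bound can be relaxed.

\begin{proposition}\label{Variant}
In Theorem \ref{Main}, the assumption on $\Ric_f$ can be replaced by the following one: \eqref{P} also holds with some smooth $q\geq0$ in place of $\rho$, and the least eigenvalue $\lambda$ of $\Ric_f+qg$ is positive almost everywhere.
\end{proposition}

\begin{proof}
The new assumption lifts to double covers as above. The curvature bound was used only to show that $\nabla\varphi_T\to0$ in $L^1_{\mathrm{loc}}$. In place of \eqref{Key} we now have $\int_M\lambda|\nabla\varphi_T|^2d\mu\leq\|\nabla\varphi\|^2/T^2$. Split a compact set $K$ according to whether $\lambda\geq\varepsilon$ or not. The Cauchy--Schwarz inequality and $\|\nabla\varphi_T\|\leq\|\nabla\varphi\|$ give
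\[
\int_K|\nabla\varphi_T|\,d\mu\leq\Big(\frac{\mu(K)^{1/2}}{T\sqrt\varepsilon}+\mu\big(K\cap\{\lambda<\varepsilon\}\big)^{1/2}\Big)\|\nabla\varphi\| .
\]
Let $T\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Topological rigidity of translators under stability assumptions}\label{S3}

On any hypersurface of $\R^{m+1}$ we have $\Hess\,x_i=\nu_iA$ and, by the Gauss equation, $\Ric=HA-A^2$. On a translator $H=\nu_{m+1}$, and therefore
\begin{equation}\label{Basic}
|\nabla x_{m+1}|^2=1-H^2,\qquad\Delta_fx_i=\delta_{i,m+1},\qquad\Ric_f=-A^2 .
\end{equation}
We shall need the classical monotonicity estimate for intrinsic balls. Here $\omega_m$ is the volume of the unit ball of $\R^m$.

\begin{lemma}\label{Balls}
If $\Sigma^m$ is a complete hypersurface and $|H|\leq\Lambda$ on the intrinsic ball $B_1(o)$, then $\vol\,B_1(o)\geq\omega_me^{-\Lambda}$.
\end{lemma}

\begin{proof}
Let $X=x-x(o)$ and $V(r)=\vol\,B_r(o)$. On $B_r(o)$, $r<1$, we have $|X|\leq r$ and $\mathrm{div}X^\top=m+\langle\mathbf H,X\rangle\geq m-\Lambda r$. Integrating against Lipschitz functions of the distance that approximate the indicator of $B_r(o)$, we get $(m-\Lambda r)V(r)\leq rV'(r)$ for almost every $r$. Since $V$ is nondecreasing, it follows that $V(1)\geq e^{-\Lambda}r^{-m}V(r)$. Let $r\to0$.
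\end{proof}

\begin{proof}[Proof of Theorem \ref{Tools} for translators]
(a) For $u\in C_c^\infty(\Sigma)$, integration by parts and \eqref{Basic} give
\[
0\leq\big\|\nabla u+\tfrac12u\nabla x_{m+1}\big\|^2=\|\nabla u\|^2-\int_\Sigma\frac{1+H^2}{4}\,u^2\,d\mu .
\]

(b) Suppose that $\mu(E)<+\infty$. We claim that a smooth function $w$ with $\Delta_fw\geq0$ and $\sup_E|\nabla w|<+\infty$ is bounded above on $E$. Fix $b>\max_{\partial E}w$ and a smooth $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,b]$ and $\eta'>0$ on $(b,+\infty)$. Let $\chi_R$ be a $1$-Lipschitz cut-off equal to $1$ on $B_R(o)$ and to $0$ outside $B_{R+1}(o)$. Multiplying $\Delta_fw\geq0$ by $\chi_R\eta(w)$ and integrating over $E$, we find
\[
\int_E\chi_R\,\eta'(w)|\nabla w|^2\,d\mu\leq\mu\big(E\setminus B_R(o)\big)\sup_E|\nabla w|\longrightarrow0\qquad(R\to\infty).
\]
So $\eta(w)$ is constant on $E$. It vanishes near $\partial E$, hence $w\leq b$ on $E$, as claimed.

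Applied to $\pm x_1,\dots,\pm x_m$, the claim shows that $y=(x_1,\dots,x_m)$ is bounded on $E$. Consequently $w=|y|^2-x_{m+1}$ has bounded gradient on $E$, and by \eqref{Basic}
\[
\Delta_fw=2\big(m-|\nabla x_{m+1}|^2\big)-1\geq2m-3>0 .
\]
By the claim again, $x_{m+1}$ is bounded below on $E$. Thus $\mu(E)<+\infty$ implies $\vol(E)<+\infty$. But $E$ contains infinitely many disjoint unit balls and $|H|\leq1$, which contradicts Lemma \ref{Balls}.
\end{proof}

\begin{remark}
Part (b) fails for $m=1$, as the lower end of a vertical line shows. The ODE comparison in the arXiv version of \cite[Proposition 3.4]{IR} does not use $m\geq2$, and it requires the positivity of a constant whose sign is not determined there. This is why we have argued differently.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Transl}]
By Theorem \ref{Tools}(a), the bound on $|A|^2$ implies $f$-stability, so we may assume that $\Sigma$ is $f$-stable. Take $\rho=1/4$ and $q=|A|^2$. If $\kappa_1,\dots,\kappa_m$ are the principal curvatures, the least eigenvalue of $\Ric_f+qg$ is $|A|^2-\max_i\kappa_i^2$. It is nonnegative, and it vanishes exactly where $\sum_{i<j}\kappa_i^2\kappa_j^2=\frac12(|A|^4-\mathrm{tr}A^4)$ does. Locally $\Sigma$ is the graph of a smooth solution of an analytic elliptic equation, so it is real analytic \cite{Mo}. Hence either the last function is positive almost everywhere, and Proposition \ref{Variant} applies, or it vanishes identically, and $\Sigma$ is flat.

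In the flat case the universal cover of $\Sigma$ is $\R^m$. By the Hartman--Nirenberg theorem \cite{HN}, every isometric immersion $\R^m\to\R^{m+1}$ is, up to rigid motions, a cylinder $(s,z)\mapsto(\gamma(s),z)$ over a unit speed plane curve $\gamma$. Choose coordinates in the plane of $\gamma$ in which $\bar E_{m+1}$ projects to $(0,\beta)$, and write $\gamma'=(\cos\theta,\sin\theta)$. The translator equation becomes $\theta'=\beta\cos\theta$. So either $\theta$ is constant or $\cos\theta$ never vanishes, and in both cases $\gamma$ is injective. The covering map is then injective too. Thus $\Sigma$ is diffeomorphic to $\R^m$, for which (1) is clear and (2) is the Jordan--Brouwer theorem.

Finally, a surface of genus zero with one end is a plane.
\end{proof}

\section{Topological rigidity of self-expanders under curvature assumptions}\label{S4}

On a self-expander $H=\langle x,\nu\rangle$, so that $\Hess f=-g-HA$. Hence
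\begin{equation}\label{BasicSE}
\Delta_ff=-m-H^2-|\nabla f|^2,\qquad\Ric_f=-g-A^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Tools} for self-expanders]
(a) For $u\in C_c^\infty(\Sigma)$, integration by parts and \eqref{BasicSE} give
\[
0\leq\|\nabla u-u\nabla f\|^2=\|\nabla u\|^2-\int_\Sigma(m+H^2)\,u^2\,d\mu .
\]

(b) Let $o\in\Sigma$ and $t=\max\{|x(o)|-1,0\}$. On $B_1(o)$ we have $t\leq|x|\leq t+2$, and $|H|\leq|x|$. By Lemma \ref{Balls},
\[
\mu\big(B_1(o)\big)\geq\omega_m\,e^{t^2/2-t-2}\geq\omega_m\,e^{-5/2}.
\]
Every end contains infinitely many disjoint unit balls, and so has infinite measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Exp}]
Take $\rho=q=m+H^2$. Since $\Scal=H^2-|A|^2$, the least eigenvalue of $\Ric_f+qg$ is
\[
\lambda=\big(m-1+\Scal\big)+\big(|A|^2-\max_i\kappa_i^2\big).
\]
Both summands are nonnegative. Where the second vanishes, at most one principal curvature is nonzero, so $\Scal=0$ and the first equals $m-1>0$. Therefore $\lambda>0$ everywhere, and Proposition \ref{Variant} applies. For $m=2$ we conclude as in Theorem \ref{Transl}.
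\end{proof}

\end{document}
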